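\documentclass[a4paper,12pt]{amsart}

\usepackage[includeheadfoot,twoside=False]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\GN}{\mathbb{G}(n,\PP^N)}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Gauss maps with prescribed images and field extensions]{On Gauss maps with prescribed images\\ and field extensions}
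\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 12F15}
\keywords{Gauss map, shrinking map, inseparable extension}

\begin{document}

\begin{abstract}
  We prove two results on the existence of projective varieties with a given Gauss map.
  (1) For a subvariety $Y$ of a Grassmann variety and an extension of its function field, we give a necessary and sufficient condition for the pair to come from a Gauss map. No hypothesis is made on the characteristic or on the rank of the extension.
  (2) Furukawa and Ito left open whether inseparable extensions of odd rank in characteristic $2$ come from Gauss maps. We show that there are counterexamples of every odd rank. On the other hand, such an extension does come from a Gauss map, in codimension two, if two independent derivations of the smaller field extend to the larger one. For extensions of corank one, this condition is also necessary.
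\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p \geq 0$.
The embedded tangent spaces at the smooth points of a projective variety $X \subsetneq \PN$ of dimension $n$ define the \emph{Gauss map} $\gamma_X : X \dashrightarrow \GN$.
It determines a subvariety $Y = \overline{\gamma_X(X)}$ of the Grassmann variety and an extension $\kk(X)/\kk(Y)$ of function fields. We say that $X$ \emph{induces} this extension. The subject of this paper is which subvarieties and which extensions occur.

All fields are assumed to be finitely generated over $\kk$, and all derivations are $\kk$-linear. For an extension $L/K$ we write
\[
n = \trdeg_{\kk} L, \qquad m = \trdeg_{\kk} K, \qquad
r = \rk\,(\Omega_{K/\kk} \otimes_K L \rightarrow \Omega_{L/\kk}).
\]
We call $r$ the \emph{rank} and $m-r$ the \emph{corank} of $L/K$. The extension is inseparable exactly when $r<m$. The rank of a rational map is the rank of its differential at a general point.

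The \emph{images} of Gauss maps in characteristic zero were described by J.~M.~Landsberg and by J.~Piontkowski in terms of shrinking maps (see \cite[2.4.7]{FP}, \cite[Theorem~3.4.8]{IL}), and K.~Furukawa \cite[Theorem~1.2]{Fu} extended their description to separable Gauss maps.
At the other extreme, for $p>0$, Furukawa and A.~Ito \cite[Theorem~1.1]{FI} proved that every $Y \subset \GN$ with $1 \leq \dim Y \leq n$, together with every extension $L/\kk(Y)$ of \emph{rank zero} with $\trdeg_\kk L = n$, comes from a Gauss map.
For curves this is due to H.~Kaji \cite[\S 4]{Kaji}, after work of A.~H.~Wallace \cite[\S 7]{Wallace} and of S.~L.~Kleiman and A.~Thorup \cite[I-3]{Kleiman}.
The same assertion is false for $0<r<m$ \cite[Example~3.4]{FI}.

Our first result covers all ranks. It uses the \emph{shrinking map} $\sigma$ of a rational map $f : Z \dashrightarrow \GN$, introduced in \cite[Definition~2.1]{FI}.
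Let $\zeta \in Z$ be general and let $V \subset \kk^{N+1}$ be the cone over the $n$-plane $f(\zeta)$. The image of $d_\zeta f$ consists of linear maps $V \rightarrow \kk^{N+1}/V$, and $\sigma(\zeta) \subset \PN$ is the projectivization of their common kernel. Put $n^- = \dim \sigma(\zeta)$, and let $\sigma^*\sU \subset Z \times \PN$ be the closure of the set of pairs $(\zeta,x)$ with $\zeta$ general and $x \in \sigma(\zeta)$.

\begin{thm}\label{thm:image}
  Let $Y \subset \GN$ be a projective variety with function field $K$, and let $L/K$ be an extension of rank $r$ with $\trdeg_\kk L = n$.
  Represent it by a dominant rational map $f : Z \dashrightarrow Y$ with $\kk(Z) = L$, and let $\sigma$ be the shrinking map of $f$.
  Then there is a projective variety $X \subset \PN$ with $\kk(X) = L$ and $\gamma_X = f$ if and only if the following three conditions hold.
  \begin{enumerate}
  \item[\textup{(a)}] $n^- = n-r$.
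  \item[\textup{(b)}] The projection $\pi : \sigma^*\sU \rightarrow \PN$ has rank $n$.
  \item[\textup{(c)}] $L/K$ is either inseparable or purely transcendental.
  \end{enumerate}
\end{thm}

If $r=0$, then $\sigma=f$ and (a), (b) are automatic, so we get \cite[Theorem~1.1]{FI}. The case $r=m$ gives the theorem of Landsberg, Piontkowski and Furukawa.

\medskip
Next we prescribe only the \emph{field extension}.
For $p>0$, S.~Fukasawa and Kaji \cite{FK} showed that every field $L$ has a projective model whose Gauss map has any given rank $r \leq n$, except for $(p,r) = (2,1)$.
Furukawa and Ito \cite[Theorem~1.2]{FI} then proved that if $p \geq 3$ or $r$ is even, every inseparable extension of rank $r$ is induced by a non-degenerate variety in $\PN$, for each $N > n$.
For $p=2$, rank one never occurs, and an odd rank never occurs for a hypersurface (see Remark~\ref{rem:parity}). Whether the remaining extensions are induced by varieties of higher codimension was left open in \cite[\S 1]{FI}.

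It turns out that the answer depends on the extension. We use two more invariants $e$ and $\rho$, defined for $p>0$ by
\begin{gather*}
  e = \dim_K \{\, D \in \Der(K) \mid D \text{ extends to a derivation of } L \,\},\\
  p^{\rho} = [K : K \cap L^p].
\end{gather*}
They satisfy $e \leq r \leq \rho \leq m$.

\begin{thm}\label{thm:odd}
  Assume $p=2$, and let $L/K$ be an inseparable extension of odd rank $r$.
  \begin{enumerate}
  \item If $e \geq 2$, then for every $N \geq n+2$ there is a non-degenerate projective variety in $\PN$ which induces $L/K$.
  \item If $e \leq 1$ and $\rho \leq r+1$, then no projective variety induces $L/K$.
  \end{enumerate}
  In particular, if $L/K$ has corank one, then it is induced by a projective variety if and only if $e \geq 2$.
\end{thm}

The range of $N$ in (1) is optimal. Since rank one is excluded, the theorem decides the question whenever $\trdeg_\kk K \leq 4$. It also decides it for all simple extensions, where the answer can be read from the minimal polynomial.

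\begin{cor}\label{cor:simple}
  Assume $p=2$. Let $L = K(\alpha)$, where $\alpha$ has minimal polynomial $t^{2h} + s_1t^{2h-2} + \dots + s_h$ over $K$.
  Then $L/K$ is induced by a projective variety if and only if $n$ is odd or $ds_1, \dots, ds_h$ span a subspace of dimension at most $n-2$ in $\Omega_{K/\kk}$.
\end{cor}

For example, let $n \geq 4$ be even, let $K = \kk(s_1, \dots, s_n)$ be a rational function field, and let
\begin{equation}\label{eq:example}
  L = K[t]/(t^{2n-2} + s_1t^{2n-4} + \dots + s_{n-1}).
\end{equation}
Then $L/K$ has rank $n-1 \geq 3$ and does not come from any Gauss map. By the second part of the next corollary, no finite inseparable extension of smaller degree has this property for the same $n$.

\begin{cor}\label{cor:positive}
  Assume $p=2$. An inseparable extension $L/K$ is induced by a projective variety in $\PP^{n+2}$ in each of the following cases.
  \begin{enumerate}
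  \item $r \neq 1$, and $K$ and $L^2$ are linearly disjoint over $K \cap L^2$ \textup{(}for instance, $L^2 \subset K$\textup{)}.
  \item $L/K$ is finite and $[L:K] < 2n-2$.
  \end{enumerate}
\end{cor}

Finally we show that neither of the inequalities $e \geq 2$ and $\rho \leq r+1$ in Theorem~\ref{thm:odd} can be relaxed, whatever the dimensions are.

\begin{thm}\label{thm:sharp}
  Assume $p=2$. Let $3 \leq r < \rho \leq m \leq n$ be integers with $r$ odd.
  \begin{enumerate}
  \item For each $e \in \{0,1\}$ there is an extension with invariants $(e,r,\rho,m,n)$ which is not induced by any projective variety.
  \item If $\rho \geq r+2$, there is an extension with invariants $(0,r,\rho,m,n)$ which is induced by a projective variety in $\PP^{n+2}$.
  \end{enumerate}
  If $\rho < m = n$, these extensions can be taken to be purely inseparable.
\end{thm}

Thus the parity hypothesis of Furukawa and Ito is exactly the right one: for $p>0$ and given $0 \leq r<m\leq n$, \emph{every} extension with invariants $(r,m,n)$ comes from a Gauss map if and only if $p \geq 3$ or $r$ is even.
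In the range $p=2$, $r \geq 3$ odd, $e \leq 1$, $\rho \geq r+2$, we have no criterion for an individual extension other than the existence of a model $Y$ as in Theorem~\ref{thm:image}. Theorem~\ref{thm:sharp} shows that a criterion for this range cannot depend on the five invariants alone.

\medskip
The plan of the paper is the following.
In \S\ref{sec:image} we translate the problem into linear algebra over $L$ and prove Theorem~\ref{thm:image}.
In \S\ref{sec:construction} we apply it to construct varieties of codimension two, which gives Theorem~\ref{thm:odd}~(1) and Corollary~\ref{cor:positive}.
In \S\ref{sec:obstruction} we find an obstruction which is valid in every codimension, and deduce Theorem~\ref{thm:odd}~(2) and Corollary~\ref{cor:simple}.
In \S\ref{sec:examples} we prove Theorem~\ref{thm:sharp}.

\section{Images of Gauss maps of arbitrary rank}\label{sec:image}

In this section the characteristic is arbitrary.

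\subsection{Notation}\label{sec:notation}

Let $L/K$ be an extension of rank $r$, and put $d = n-r$. For a $K$-vector space $A$ we write $A_L = A \otimes_K L$. Thus $\Der(K)_L$ is the space of derivations from $K$ to $L$.
The restriction map $\Der(L) \rightarrow \Der(K)_L$ is dual to $\Omega_{K/\kk} \otimes_K L \rightarrow \Omega_{L/\kk}$. Hence its kernel $\Der_K(L)$ has dimension $d$, and its image
\[
U \subset \Der(K)_L
\]
has dimension $r$.

By an \emph{adapted basis} we mean a separating transcendence basis $x_1, \dots, x_r$, $t_1, \dots, t_d$ of $L/\kk$ with $x_1, \dots, x_r \in K$. Such a basis exists by the definition of $r$. We write $\partial_i = \partial/\partial x_i$. The derivations $\partial/\partial t_l$ form a basis of $\Der_K(L)$, and they commute with the $\partial_i$. Therefore the field
\[
L' = \{\, y \in L \mid Dy = 0 \text{ for all } D \in \Der_K(L) \,\}
\]
contains $K$ and is stable under $\partial_1, \dots, \partial_r$. We need the following result on generators.

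\begin{lem}[{\cite[Lemma~3.2]{FI}}]\label{lem:generators}
  If $L/K$ is inseparable, then there is an adapted basis such that $L = K(t_1, \dots, t_d)$.
\end{lem}

The same conclusion clearly holds if $L/K$ is purely transcendental.

Now let $Y \subset \GN$ and $f$ be as in Theorem~\ref{thm:image}, and put $c = N-n$.
The entries of a vector in $L^{n+1}$ are indexed by $0, \dots, n$, derivations act on vectors entrywise, and $\pair{\ }{\ }$ is the standard bilinear form.
After permuting the coordinates of $\PN$, the generic point of $Y$ is the $n$-plane given by the image of the linear map
\begin{equation}\label{eq:iota}
  \iota(w) = (w, \pair{w}{a^1}, \dots, \pair{w}{a^c})
\end{equation}
for certain vectors $a^1, \dots, a^c \in K^{n+1}$ whose entries generate $K$ over $\kk$. Conversely, any such vectors define a subvariety $Y \subset \GN$ with function field $K$.
For $w \in L^{n+1}$ and $D \in \Der(L)$ we have
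\begin{equation}\label{eq:Diota}
  D(\iota(w)) = \iota(Dw) + (0, \pair{w}{Da^1}, \dots, \pair{w}{Da^c}).
\end{equation}
The last term represents $df(D)(\iota(w))$. So at the generic point of $Z$ the shrinking map is given by $\iota(M)$, where
\[
M = \{\, w \in L^{n+1} \mid \pair{w}{Da^j} = 0 \text{ for all } D \in \Der(L) \text{ and all } j \,\}.
\]
In particular $\dim_L M = n^- + 1$.

\begin{defn}
  A vector $z = (z^0, \dots, z^n) \in L^{n+1}$ is \emph{free} if $z$ and the vectors $Dz$, $D \in \Der(L)$, span $L^{n+1}$.
\end{defn}

A free vector has $z^0 \neq 0$, and it remains free after multiplication by an element of $L^{\times}$. If $z^0=1$, then $z$ is free if and only if $z^1, \dots, z^n$ is a separating transcendence basis of $L/\kk$.

\subsection{Tangent spaces and Hessians}

The next two lemmas are coordinate versions of \cite[Theorem~2.4, Lemma~2.6 and Proposition~5.2]{FI}. We include the short proofs.

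\begin{lem}\label{lem:point}
  There is $X \subset \PN$ with $\kk(X) = L$ and $\gamma_X = f$ if and only if $M$ contains a free vector $z = (1,z^1, \dots, z^n)$ with $L = K(z^1, \dots, z^n)$.
\end{lem}

\begin{proof}
  Suppose that $X$ exists. Its generic point lies in its own tangent space, so it is $[\iota(z)]$ for some $z \in L^{n+1}$. The cone over the tangent space is spanned by $\iota(z)$ and the vectors $D(\iota(z))$. By \eqref{eq:Diota}, this span equals $\iota(L^{n+1})$ if and only if $z \in M$ and $z$ is free. We may thus assume $z^0=1$, and then $L = \kk(X) \subset K(z^1, \dots, z^n)$.

  Conversely, let $z$ be given, and let $X$ be the closure of the image of $[\iota(z)] : \Spec L \rightarrow \PN$. Put $\varphi^j = \pair{z}{a^j}$. As $z \in M$, the entries of $a^j$ are
  \begin{equation}\label{eq:gradient}
    a^j_i = \frac{\partial \varphi^j}{\partial z^i} \quad (1 \leq i \leq n), \qquad a^j_0 = \varphi^j - \sum_{i=1}^n z^ia^j_i .
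  \end{equation}
  The field $\kk(X) = \kk(z^1, \dots, z^n, \varphi^1, \dots, \varphi^c) \subset L$ is finite and separable over $\kk(z^1, \dots, z^n)$, so it is stable under each $\partial/\partial z^i$. By \eqref{eq:gradient} it contains $K$, hence it equals $L$. The computation of the tangent space above now gives $\gamma_X = f$.
\end{proof}

\begin{lem}\label{lem:hessian}
  Let $z \in M$ be free with $z^0 = 1$, and define bilinear forms on $\Der(L)$ by $H_j(D,D') = \pair{Dz}{D'a^j}$.
  Then $H_j$ is symmetric, it is alternating if $p=2$, and its radical is $\{ D \mid Da^j = 0 \}$. Moreover $\dim_L M = d+1$.
\end{lem}

\begin{proof}
  Formula \eqref{eq:gradient} holds for any such $z$. It shows that the matrix of $H_j$ in the basis $\partial/\partial z^1, \dots, \partial/\partial z^n$ is the Hessian matrix of $\varphi^j$. This matrix is symmetric. If $p=2$, then $(\partial/\partial z^i)^2$ is a derivation killing $z^1, \dots, z^n$, so the diagonal entries vanish.
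  We always have $\pair{z}{D'a^j} = 0$. Since $z$ is free, $H_j(\,\cdot\,,D') = 0$ is therefore equivalent to $D'a^j = 0$.

  Every vector of $L^{n+1}$ is uniquely of the form $\mu z + Dz$ with $\mu \in L$ and $D \in \Der(L)$. It lies in $M$ if and only if $D$ is in the radical of every $H_j$. The entries of the $a^j$ generate $K$, so this means $D \in \Der_K(L)$.
\end{proof}

\begin{rem}\label{rem:parity}
  Let $p=2$. The radical of each $H_j$ has even codimension, and the intersection of these radicals is $\Der_K(L)$, of codimension $r$. Hence a Gauss map never has rank one, and the Gauss map of a hypersurface has even rank. These facts are well known; see \cite[Remark~5.3]{FItoric}.
\end{rem}

\subsection{Existence of free vectors}

Assume $\dim_L M = d+1$, and fix an adapted basis.
The space $M$ is defined by the equations $\pair{w}{\partial_ia^j} = 0$, whose coefficients lie in $L'$. Hence it has a basis
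\[
w_0, \dots, w_d \in (L')^{n+1}
\]
such that some $d+1$ rows of the matrix with columns $w_0, \dots, w_d$ form the unit matrix. For any such basis, consider the homogeneous polynomial
\[
\Delta(S_0, \dots, S_d) = \det \Bigl( w_0, \dots, w_d, \ \sum_{l=0}^d S_l\, \partial_1w_l, \ \dots, \ \sum_{l=0}^d S_l\, \partial_rw_l \Bigr) \in L'[S_0, \dots, S_d].
\]

\begin{lem}\label{lem:free}
  In this situation the following are equivalent.
  \begin{enumerate}
  \item[\textup{(i)}] $\pi : \sigma^*\sU \rightarrow \PN$ has rank $n$.
  \item[\textup{(ii)}] $\Delta$ is not the zero polynomial.
  \item[\textup{(iii)}] $M$ contains a free vector.
  \item[\textup{(iv)}] $z = w_0 + \sum_{l=1}^d (t_l + \lambda_l)w_l$ is free for some $\lambda_1, \dots, \lambda_d \in \kk$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We use repeatedly that the derivations $\partial/\partial t_1, \dots, \partial/\partial t_d$ kill every $w_l$.

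  (i) $\Leftrightarrow$ (ii). On affine cones, $\pi$ is the rational map $Z \times \mathbb{A}^{d+1} \dashrightarrow \mathbb{A}^{N+1}$ given by $\sum_l S_l\, \iota(w_l)$, and the rank of this map is $\rk \pi + 1$. By \eqref{eq:Diota}, the image of its differential at the generic point is spanned by the images under $\iota$ of the $n+1$ columns of the determinant $\Delta$.

  (iii) $\Rightarrow$ (ii). Let $z = \sum_l s_lw_l$ be free, with $s_l \in L$. We have $Dz \equiv \sum_l s_l\, Dw_l$ modulo $M$ for every $D \in \Der(L)$. Hence $\Delta(s_0, \dots, s_d) \neq 0$.

  (ii) $\Rightarrow$ (iv). The polynomial $\Delta(1, t_1+S_1, \dots, t_d+S_d) \in L[S_1, \dots, S_d]$ is nonzero. As $\kk$ is infinite, it does not vanish at some $(\lambda_1, \dots, \lambda_d) \in \kk^d$. For the corresponding $z$ we have
  \[
  \frac{\partial z}{\partial t_l} = w_l \quad (1 \leq l \leq d), \qquad
  \partial_i z = \partial_iw_0 + \sum_{l=1}^d (t_l+\lambda_l)\, \partial_iw_l \quad (1 \leq i \leq r),
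  \]
  so $z$ is free. The implication (iv) $\Rightarrow$ (iii) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
  Suppose that $X$ exists, and take $z$ as in Lemma~\ref{lem:point}. Then (a) follows from Lemma~\ref{lem:hessian} and (b) from Lemma~\ref{lem:free}.
  To prove (c), assume that $L/K$ is separable. Then $x_1, \dots, x_r$ is a separating transcendence basis of $K/\kk$, so the $\partial_i$ preserve $K$, and we can take $w_l \in K^{n+1}$. Write $z = \sum_l s_lw_l$. The field $L = K(z^1, \dots, z^n)$ is generated over $K$ by the $d$ affine coordinates of the point $[s_0 : \dots : s_d]$. Since $d = n-m$, it is purely transcendental over $K$.

  Conversely, assume (a), (b) and (c). By (c) and Lemma~\ref{lem:generators}, we can choose the adapted basis so that $L = K(t_1, \dots, t_d)$. By (a) and (b), there is a free vector $z \in M$ as in Lemma~\ref{lem:free}~(iv). The elements $1, t_1+\lambda_1, \dots, t_d+\lambda_d$ occur among its entries. Hence the entries of $z/z^0$ generate $L$ over $K$, and Lemma~\ref{lem:point} applies.
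\end{proof}

\begin{ex}
  If $N = n+1$, then the vectors $\partial_1a^1, \dots, \partial_ra^1$ are linearly independent, so (a) always holds. In \cite[Example~3.4]{FI} one has $a^1 = (1,x,y)$ and $L = \kk(x,y^{1/p})$. Here $M$ is spanned by $(1,0,0)$ and $(0,0,1)$, so $\Delta = 0$, and the condition which fails is (b).
\end{ex}

\section{Field extensions of odd rank in codimension two}\label{sec:construction}

From now on we assume $p=2$. For an extension $L/K$, put
\[
T = \Der_{K \cap L^2}(K), \qquad E = \Der(K) \cap U.
\]
These $K$-vector spaces have dimensions $\rho$ and $e$. Every derivation of $L$ kills $K \cap L^2$, so
\begin{equation}\label{eq:EUT}
  E_L \subset U \subset T_L, \qquad E = T \cap U.
\end{equation}
In particular, $\rho = r$ implies $e = r$.

If $x_1, \dots, x_r \in K$ have linearly independent differentials in $\Omega_{L/\kk}$, then they belong to an adapted basis. The restrictions of the $\partial_i$ to $K$ do not depend on the rest of this basis, because $dy = \sum_i (\partial_iy)\, dx_i$ in $\Omega_{L/\kk}$ for $y \in K$.

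The following construction uses two quadratic forms with one variable in common. This device was used for birational Gauss maps in \cite[Remark~4.7]{FI}.

\begin{prop}\label{prop:construction}
  Let $L/K$ be inseparable of odd rank $r \geq 3$. Suppose that $K/\kk$ has a separating transcendence basis
  \[
  x_1, \dots, x_r, \ u_1, \dots, u_g, \ v_1, \dots, v_g, \ y_1, \dots, y_h \qquad (g,h \geq 0)
  \]
  such that $dx_1, \dots, dx_r$ are linearly independent in $\Omega_{L/\kk}$ and, for all $\alpha$ and $\beta$,
  \[
  \partial_2u_\alpha = \dots = \partial_ru_\alpha = 0, \qquad
  \partial_1v_\alpha = 0, \qquad \partial_2v_\alpha = \partial_1u_\alpha, \qquad
  \partial_1y_\beta = \partial_2y_\beta = 0.
  \]
  Then for every $N \geq n+2$ there is a non-degenerate $X \subset \PN$ which induces $L/K$.
\end{prop}

\begin{proof}
  \emph{Step 1.} We first define $Y \subset \mathbb{G}(n,\PP^{n+2})$.
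  Let $F \subset K$ be the field generated by the given basis, and choose $\theta$ with $K = F(\theta)$. Since $K/F$ is separable, we also have $K = F(\theta^2)$. Put
  \[
  q = x_2x_3 + x_4x_5 + \dots + x_{r-1}x_r,
  \]
  and define $a^1, a^2 \in K^{n+1}$ by the following table, in which $1 \leq \alpha \leq g$ and $1 \leq \beta \leq h$.
  \[
  \begin{array}{c|ccccccc}
    \text{index } i & 0 & 1 & 2 & 3 \leq i \leq r & r+\alpha & r+g+\beta & \text{others} \\ \hline
    a^1_i & x_1x_3 & x_3 & x_1 & 0 & u_\alpha & 0 & 0 \\
    a^2_i & q+\theta^2 & 0 & x_2 & x_i & v_\alpha & y_\beta & 0
  \end{array}
  \]
  There are enough indices because $r+g+h \leq m \leq n$. The entries generate $K$, so these vectors define a variety $Y$ with function field $K$ by \eqref{eq:iota}.

  \smallskip
  \emph{Step 2.} We check (a) and (b) of Theorem~\ref{thm:image}. Let $\ep_0, \dots, \ep_n$ be the standard basis of $L^{n+1}$. The hypotheses give $\partial_1a^2 = 0$ and $\partial_ia^1 = 0$ for $i \neq 1,3$, as well as
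  \begin{align*}
    \partial_3a^1 &= x_1\ep_0 + \ep_1, \\
    \partial_1a^1 = \partial_2a^2 &= x_3\ep_0 + \ep_2 + \textstyle\sum_\alpha (\partial_1u_\alpha)\, \ep_{r+\alpha}, \\
    \partial_ia^2 &= (\partial_iq)\, \ep_0 + \ep_i + \textstyle\sum_{l>r} (\partial_ia^2_l)\, \ep_l \qquad (3 \leq i \leq r).
  \end{align*}
  So $M$ is defined by $r$ independent equations, which express the entries of index $1, \dots, r$ in terms of those of index $0, r+1, \dots, n$. This proves (a).

  Let $w_0, \dots, w_d$ be the basis of $M$ whose entries of index $0, r+1, \dots, n$ form the unit matrix. Then
  \[
  w_0 = (1, \ x_1, \ x_3, x_2, \ x_5, x_4, \ \dots, \ x_r, x_{r-1}, \ 0, \dots, 0).
  \]
  Thus $\partial_1w_0, \dots, \partial_rw_0$ is a permutation of $\ep_1, \dots, \ep_r$, and $\Delta(1,0,\dots,0) = 1$. By Lemma~\ref{lem:free}, (b) holds.
  Theorem~\ref{thm:image} now gives $X \subset \PP^{n+2}$ which induces $L/K$. By Remark~\ref{rem:parity}, $X$ does not lie in a hyperplane.

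  \smallskip
  \emph{Step 3.} For $N > n+2$ we argue as in \cite[Remark~3.6]{FI}. Let $[\iota(z)]$, with $z^0=1$, be the generic point of the variety in Step~2. Add vectors $a^j = (\eta_j,0,\dots,0)$ with $\eta_j \in K^2$ for $3 \leq j \leq N-n$. This changes neither $K$ nor $M$. By Lemma~\ref{lem:point}, the same $z$ gives a variety in $\PN$ which induces $L/K$, and the new coordinate functions are the $\eta_j$. Since $K^2$ has infinite dimension over $\kk$, we can choose them so that all coordinate functions are linearly independent over $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}~(1)]
  The $K$-subspace $E \subset \Der(K)$ is closed under brackets and squares, since $\Der(L)$ is. By Jacobson's Galois theory for purely inseparable extensions of exponent one \cite[Ch.~IV, \S 8]{Jacobson}, it follows that $E = \Der_{K_1}(K)$ for a field $K^2 \subset K_1 \subset K$ with $[K:K_1] = 2^e$.
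  Write $K = K_1(x_1, \dots, x_e)$ and $K_1 = K^2(\eta_1, \dots, \eta_{m-e})$. These $m$ elements generate $K$ over $K^2$, so they form a separating transcendence basis of $K/\kk$.

  The partial derivatives of $K$ with respect to $x_1, \dots, x_e$ kill $K_1$, hence they extend to $L$. Therefore $dx_1, \dots, dx_e$ are linearly independent in $\Omega_{L/\kk}$ modulo the span of $d\eta_1, \dots, d\eta_{m-e}$, and this span has dimension $r-e$. Choose $x_{e+1}, \dots, x_r$ among the $\eta_l$ whose differentials form a basis of it, and call the others $y_1, \dots, y_{m-r}$. Then $\partial_iy_\beta = 0$ for all $i \leq e$. As $e \geq 2$ and $r \geq e$ is odd, Proposition~\ref{prop:construction} applies with $g=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
  By \cite[Theorem~1.2]{FI} we may assume that $r$ is odd, and then it is enough to show $e \geq 2$. For an adapted basis we have $KL^2 = L' = L^2(x_1, \dots, x_r)$. This field has degree $2^r$ over $L^2$, and $[L:L'] = 2^d$.

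  In case (1), $2^\rho = [K : K \cap L^2] = [KL^2 : L^2] = 2^r$. Hence $e = r \geq 3$.

  In case (2) we have $m=n$. Complete $x_1, \dots, x_r$ to a separating transcendence basis of $K/\kk$ by $y_1, \dots, y_d$. Then $E$ is the kernel of the $K$-linear map
  \[
  \Der(K) \rightarrow (L')^{d}, \qquad D \mapsto \Bigl( Dy_\beta - \sum_{i=1}^r (\partial_iy_\beta)\, Dx_i \Bigr)_{1 \leq \beta \leq d}.
  \]
  It follows that $n-e \leq d\,[L':K] = d\, 2^{-d}[L:K] \leq [L:K]/2 < n-1$.
\end{proof}

\section{An obstruction in arbitrary codimension}\label{sec:obstruction}

We keep the notation \eqref{eq:EUT}. The obstruction concerns the position of $U$ relative to those subspaces of $T_L$ which are defined over $K$.

\begin{defn}
  A $K$-subspace $A \subset T$ is \emph{special} if $A_L \cap U \neq 0$ and $A_L + U \neq T_L$.
\end{defn}

\begin{prop}\label{prop:obstruction}
  Assume that $r$ is odd and $\rho > r$. If a projective variety of codimension $c$ induces $L/K$, then there are special subspaces $A_1, \dots, A_c \subset T$ with $A_1 \cap \dots \cap A_c = 0$.
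\end{prop}

For such a variety, take $a^1, \dots, a^c$ as in \S\ref{sec:notation} and $z$ as in Lemma~\ref{lem:point}. The linear forms $\xi \mapsto \pair{z}{\xi a^j}$ on $T_L$ vanish on $U$, because $z \in M$. The main point is that they cannot all vanish on $T_L$.

\begin{lem}\label{lem:nonvanishing}
  If $\rho > r$, then $\pair{z}{Da^j} \neq 0$ for some $D \in T$ and some $j$.
\end{lem}

\begin{proof}
  Suppose the contrary. Let $P \subset K^{n+1}$ be the $K$-span of the vectors $Da^j$ with $D \in T$ and $1 \leq j \leq c$. Then $\pair{z}{w} = 0$ for all $w \in P$. Applying $D \in \Der_K(L)$, we also get $\pair{Dz}{w} = 0$. Since $z$ is free, $z$ and these vectors $Dz$ span a space of dimension $d+1$. Hence $\dim_K P \leq r$.

  Choose a basis $D_1, \dots, D_\rho$ of $T$ consisting of commuting derivations, for instance the partial derivatives with respect to a $2$-basis of $K$ over $K \cap L^2$.
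  The maps $P \rightarrow L$, $w \mapsto \pair{z}{D_\alpha w}$, are $K$-linear, because $z$ is orthogonal to $P$. As $\rho > \dim_K P$, they are linearly dependent over $L$. So there are $\xi_1, \dots, \xi_\rho \in L$, not all zero, such that
  \begin{equation}\label{eq:xi}
    \sum_\alpha \xi_\alpha \pair{z}{D_\alpha w} = 0 \qquad \text{for all } w \in P.
  \end{equation}
  Put $\xi = \sum_\alpha \xi_\alpha D_\alpha \in T_L$.

  Let $D \in \Der(L)$ be arbitrary. Since $U \subset T_L$, we can write $D|_K = \sum_\beta \mu_\beta D_\beta$ with $\mu_\beta \in L$. Applying $D$ to $\pair{z}{D_\alpha a^j} = 0$ and using $D_\beta D_\alpha = D_\alpha D_\beta$, we obtain
  \[
  \pair{Dz}{D_\alpha a^j} = - \sum_\beta \mu_\beta \pair{z}{D_\alpha D_\beta a^j}.
  \]
  Multiply this by $\xi_\alpha$ and sum over $\alpha$. By \eqref{eq:xi} for $w = D_\beta a^j$, the result is $\pair{Dz}{\xi a^j} = 0$. We also have $\pair{z}{\xi a^j} = 0$. Since $z$ is free, $\xi a^j = 0$ for every $j$. But the entries of the $a^j$ generate $K$, so $\xi = 0$. This is a contradiction.
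\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
  By Lemma~\ref{lem:nonvanishing}, the vectors $(\lambda_j) \in \kk^c$ such that $\sum_j \lambda_j \pair{z}{Da^j} = 0$ for all $D \in T$ form a proper subspace of $\kk^c$. Its complement contains a basis. So, after a linear change of the last $c$ coordinates of $\PN$, we may assume that each of the linear forms
  \[
  \omega_j : T_L \rightarrow L, \qquad \omega_j(\xi) = \pair{z}{\xi a^j}
  \]
  is nonzero. Let $A_j$ be the kernel of the $K$-linear map $T \rightarrow K^{n+1}$, $D \mapsto Da^j$. Then $(A_j)_L = \{ \xi \in T_L \mid \xi a^j = 0 \}$, and $\bigcap_j A_j = 0$ since the entries of the $a^j$ generate $K$.

  The form $\omega_j$ vanishes on $(A_j)_L$ and on $U$, so $(A_j)_L + U \neq T_L$.
  By Lemma~\ref{lem:hessian}, the space $\{ D \in \Der(L) \mid Da^j = 0 \}$ is the radical of an alternating form, so it has even codimension. It contains $\Der_K(L)$, whose codimension $r$ is odd. Hence there is $D \in \Der(L)$ with $Da^j = 0$ and $D|_K \neq 0$, which means that $(A_j)_L \cap U \neq 0$. Thus $A_j$ is special.
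\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}~(2)]
  Suppose that $\rho \leq r+1$ and that some variety induces $L/K$. We show $e \geq 2$. By Remark~\ref{rem:parity}, $r \geq 3$. If $\rho = r$, then $e = r$.
  If $\rho = r+1$, then $U$ is a hyperplane in $T_L$. A special subspace $A$ then satisfies $A_L \subset U$, so $0 \neq A \subset T \cap U = E$. By Proposition~\ref{prop:obstruction}, $E$ contains nonzero subspaces whose intersection is zero. Hence $e \geq 2$.

  The last assertion of the theorem follows from $\rho \leq m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
  The minimal polynomial has zero derivative. So a derivation $D : K \rightarrow L$ extends to $L$ if and only if $\sum_{i=1}^h (Ds_i)\, \alpha^{2h-2i} = 0$, and then $D\alpha$ can be chosen arbitrarily. In particular $\dim \Der_K(L) = 1$ and $r = n-1 = m-1$. If $n$ is odd, we apply \cite[Theorem~1.2]{FI}.

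  The powers of $\alpha$ in the above equation are linearly independent over $K$. Hence $D \in \Der(K)$ extends if and only if $Ds_1 = \dots = Ds_h = 0$. Thus $n-e$ is the dimension of the span of the $ds_i$, and Theorem~\ref{thm:odd} gives the assertion for even $n$.
\end{proof}

\section{Field extensions with given invariants}\label{sec:examples}

Fix integers $r < \rho \leq m \leq n$, and put $b = \rho-r$. Both parts of Theorem~\ref{thm:sharp} come from one family of subfields of the rational function field
\[
L = \kk(x_1, \dots, x_r, t_1, \dots, t_{n-r}).
\]
Put $\tau = t_{m-r}^2$. Let $C = (C_{\beta i})$ be a $b \times r$ matrix, each entry of which is either zero or a positive power of $\tau$, and set $C_{\beta i} = 0$ for $b < \beta \leq m-r$. Let $Q$ be a power of $2$ which exceeds the sum of the exponents of all nonzero entries. We define
\[
y_\beta = t_\beta^{2Q} + \sum_{i=1}^r C_{\beta i}x_i \quad (1 \leq \beta \leq m-r), \qquad
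K = \kk(x_1, \dots, x_r, y_1, \dots, y_{m-r}).
\]

\begin{lem}\label{lem:family}
  The field $K$ has transcendence degree $m$, the extension $L/K$ has rank $r$, and $1, \tau, \dots, \tau^{Q-1}$ are linearly independent over $K$. If $\rho < m = n$, then $L/K$ is purely inseparable.

  Assume moreover that the rows of $C$ are linearly independent over $K$. Then $D \mapsto (Dx_1, \dots, Dx_r; Dy_1, \dots, Dy_b)$ identifies $T$ with $K^r \oplus K^b$, so that $\dim T = \rho$, and
  \[
  U = \{\, (\xi, C\xi) \mid \xi \in L^r \,\}, \qquad E = \{\, (\xi,0) \mid \xi \in K^r,\ C\xi = 0 \,\}.
  \]
\end{lem}

\begin{proof}
  Put $F = \kk(x_1, \dots, x_r)$. The element $y_{m-r}$ is a polynomial of degree $Q$ in $\tau$ over $F$, so $\tau$ has degree $Q$ over $F(y_{m-r})$. The other $y_\beta$ are algebraically independent over $F(\tau)$. Hence $\trdeg_\kk K = m$, and $\tau$ still has degree $Q$ over $K$.
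  The entries of $C$ are squares in $L$, so $dy_\beta = \sum_i C_{\beta i}\, dx_i$ in $\Omega_{L/\kk}$, and the rank is $r$.
  If $\rho < m = n$, then $\tau^Q = y_{m-r} \in K$, and therefore $t_\beta^{2Q^2} \in K$ for every $\beta$.

  For $\beta > b$ we have $y_\beta \in K \cap L^2$. So the map in the statement embeds $T$ in $K^r \oplus K^b$, and it carries $U$ to the graph of $C$.
  Let $(\mu,\nu) \in K^r \oplus K^b$ be a row vector which annihilates $T$. Then it annihilates $U$, that is, $\mu + \nu C = 0$. The entries of $\nu C$ lie in the $K$-span of $\tau, \dots, \tau^{Q-1}$, so $\mu = \nu C = 0$, and $\nu = 0$ by assumption. Hence $T = K^r \oplus K^b$. In the same way, $\xi \in K^r$ and $C\xi \in K^b$ imply $C\xi = 0$, which gives the formula for $E = T \cap U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  (1) Let the first $e$ columns of $C$ be zero, and let the entries of the remaining $b \times (r-e)$ matrix $\overline{C}$ be $\tau, \tau^2, \tau^4, \tau^8, \dots$ in any order.
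  The rows of $C$, and the columns of $\overline{C}$, are linearly independent over $K$. By Lemma~\ref{lem:family}, $L/K$ has the required invariants, and $\overline{U} = U/E_L$ is the graph of $\overline{C}$ in $\overline{T}_L$, where $\overline{T} = T/E = K^{r-e} \oplus K^b$.

  The Pl\"ucker coordinates of $\overline{U}$ are the minors of $\overline{C}$ of all sizes, including the empty minor $1$. Different sets of entries of $\overline{C}$ have different products, and these products are powers of $\tau$ with exponent less than $Q$. So each minor is a nonempty sum of distinct such powers, and no power occurs in two minors. It follows that the Pl\"ucker coordinates of $\overline{U}$ are linearly independent over $K$.

  Let $B \subset \overline{T}$ be a $K$-subspace of dimension $b$. By the Laplace expansion, the determinant formed from bases of $B$ and $\overline{U}$ is a nontrivial $K$-linear combination of the Pl\"ucker coordinates of $\overline{U}$. Hence $B_L \oplus \overline{U} = \overline{T}_L$. Every $K$-subspace of $\overline{T}$ contains, or is contained in, one of dimension $b$. Therefore
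  \begin{equation}\label{eq:transversal}
    B_L \cap \overline{U} = 0 \quad \text{or} \quad B_L + \overline{U} = \overline{T}_L
    \qquad \text{for every $K$-subspace } B \subset \overline{T}.
  \end{equation}

  A special subspace $A \subset T$ with $A \cap E = 0$ would map isomorphically onto a subspace of $\overline{T}$ violating \eqref{eq:transversal}. So there is no special subspace if $e=0$, and every special subspace contains the line $E$ if $e=1$. In both cases, Proposition~\ref{prop:obstruction} shows that no projective variety induces $L/K$.

  (2) Now $b \geq 2$, and we take
  \[
  C = \begin{bmatrix}
    \tau & 0 & 0 & \cdots & 0 \\
    0 & \tau & * & \cdots & * \\
    0 & 0 & * & \cdots & * \\
    \vdots & \vdots & \vdots & & \vdots \\
    0 & 0 & * & \cdots & *
  \end{bmatrix},
  \]
  where the entries marked $*$ are $\tau^2, \tau^3, \tau^4, \dots$ in any order. Since $r \geq 3$ and $b \geq 2$, both the rows and the columns of $C$ are linearly independent over $K$. By Lemma~\ref{lem:family}, the invariants of $L/K$ are $(0,r,\rho,m,n)$.
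  We have $\partial_iy_\beta = C_{\beta i}$. Hence the hypotheses of Proposition~\ref{prop:construction} hold with $g=1$, $u_1 = y_1$, $v_1 = y_2$ and the remaining elements $y_3, \dots, y_{m-r}$. So $L/K$ is induced by a variety in $\PP^{n+2}$.
\end{proof}

\end{document}
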